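\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bs}{\mathbf s}
\newcommand{\bh}{\mathbf h}
\newcommand{\bd}{\mathbf d}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bo}{{\bm\omega}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
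\newcommand{\uT}{{\underline T}}
\newcommand{\oT}{{\overline T}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact Minimax Estimation of a Factorizable Density with Zeros\\ using Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a density on a $D$-dimensional cube that is a product of $\beta$-H\"older factors, each involving at most $d$ coordinates. Diffusion models are known to estimate it at the rate $n^{-\beta/(2\beta+d)}$ in total variation, up to logarithmic factors, when the density is bounded away from zero and the network is tuned to $\beta/d$. We remove the lower bound, the logarithmic factors and the tuning. One estimator, obtained by penalized denoising score matching over weight-sharing ReLU networks, attains the minimax rate up to a constant for every $\beta>0$, every $d$ and every factorization. It also attains the minimax rate for the integrated score error, which we determine for every value of the density lower bound. When zeros are allowed, the latter rate is too slow to imply the total variation bound. Our proof instead uses networks for which the training loss splits over the dyadic levels of the density. We also obtain the exact rate for empirical risk minimization over a full class of sparse weight-sharing networks.
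\end{abstract}

\noindent\textbf{Keywords:} adaptive estimation, diffusion model, factorizable density, minimax optimality, vanishing density, weight-sharing neural network

\section{Introduction}

Let $\bX^1,\dots,\bX^n$ be an i.i.d.\ sample from a distribution $P_0$ with density $p_0$ on $\Omega=[-1,1]^D$. A diffusion model (Song et al., 2021b) is fitted to this sample by denoising score matching (Vincent, 2011), and the law $\widehat P$ of its output estimates $P_0$. Smoothness alone gives rates that deteriorate with $D$. Bayesian networks and Markov random fields supply more structure, since their densities have the form
\begin{equation}\label{eq:fact}
p_0(\bx)=\prod_{I\in\cI}g_I(\bx_I),\qquad \bx\in\Omega,
\end{equation}
where $\cI$ is a family of sets of at most $d$ coordinates.

Kwon, Kim, Ohn and Chae (2026) showed that diffusion models exploit \eqref{eq:fact} without knowing $\cI$. They assume that the factors are $\beta$-H\"older, that $p_0$ is bounded away from zero, and that $p_0$ is infinitely smooth near the boundary of $\Omega$. For empirical risk minimization (ERM) over sparse weight-sharing networks, their main theorem gives
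\begin{equation}\label{eq:old}
\E\,\TV(P_0,\widehat P)\lesssim n^{-\frac{\beta}{2\beta+d}}\big\{(\log n)^{2D+2\beta+1}+(\log n)^{10}\big\},
\end{equation}
and the same bound for the square root of the integrated score error. Fan, Gu and Li (2025) dropped the boundary condition and used fully connected networks. Both results lose logarithmic factors, require a network size tuned to $\beta/d$, and need the lower bound on $p_0$. The lower bound excludes every model in which a factor forbids some configurations.

In this paper, we remove these three restrictions at once.
\begin{itemize}
\item A score matching estimator whose construction depends only on $(n,D)$ satisfies
\[
\E\,\TV(P_0,\widehat P)\le Cn^{-\beta/(2\beta+d)}
\]
for every density \eqref{eq:fact} with $\beta$-H\"older factors (Theorem~\ref{thm:main}).
\item The same estimator is minimax optimal for the integrated squared score error. This rate is $n^{-2\beta/(2\beta+d)}$ under a fixed positive lower bound and $n^{-\beta/(\beta+d)}$ without one. We find the whole transition between the two (Theorems~\ref{thm:main} and~\ref{thm:lower}).
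\item For ERM over a full class of sparse weight-sharing networks, which is the setting of \eqref{eq:old}, the logarithmic factors and the boundary condition can be removed. With data augmentation and a rejection step, so can the lower bound (Theorem~\ref{thm:erm}).
\end{itemize}
By the second result, the usual argument, which bounds total variation by the square root of the score error, cannot give the first. Our main idea is to give each dyadic level of the density its own parameters, in such a way that the score matching loss is a sum over levels up to a negligible error. Errors made where $p_0$ is small then cannot affect the fit where $p_0$ is large.

We briefly review other related work. For unstructured densities bounded away from zero, Oko et al.\ (2023) studied near-optimal rates with neural networks. Dou et al.\ (2024) obtained rates free of logarithms with kernel estimators, and Miyatake (2026) did so with trigonometric polynomials on the torus. Zhang et al.\ (2024) and Gao and Jiao (2026) allow zeros for smoothness $\beta\le2$, with logarithmic losses and the ambient dimension in the exponent. Other estimators of factorizable densities appear in Bos and Schmidt-Hieber (2024) and Vandermeulen et al.\ (2024). The total variation rate itself follows from metric entropy bounds and the minimum distance estimator of Yatracos (1985); the question here is whether score matching attains it. The slower rate for the score error is an analogue of the phenomenon that Birg\'e (1986) found for the Hellinger loss.

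Our proofs use the relation between score matching and likelihood (Song et al., 2021a; Huang et al., 2021; Chewi et al., 2025) and the complexity penalization argument of Barron and Cover (1991). Computing a Gaussian convolution inside a weight-sharing network is the idea of Kwon et al.\ (2026). Gao and Jiao (2026) also control the score approximation error by a Kullback--Leibler divergence.

Sections~\ref{sec:diff}--\ref{sec:fact} describe the sampler, the networks and the densities. Section~\ref{sec:main} states the results, Section~\ref{sec:sub} explains why the standard argument fails, and Section~\ref{sec:disc} discusses limitations. The proofs are in the Appendix.

\subsection{Notations and Definitions}

We write $[D]=\{1,\dots,D\}$, and $\|\cdot\|$ for the Euclidean norm. The uniform distribution on $\Omega$ is $U$, and $p=2^Dp_0$ is the density of $P_0$ with respect to $U$. The vector $\bZ$ has law $\Gamma=\mathcal N(\mathbf 0,\mathbb I_D)$, and $\phi_\sigma$ is the density of $\sigma\bZ$. We put $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and $\KL(P,Q)=\int\log({\rm d}P/{\rm d}Q)\dd P$.

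Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. A function on a cube belongs to $\cH^{\beta,K}$ if the sup-norms of its derivatives up to order $\lfloor\beta\rfloor$ and the $(\beta-\lfloor\beta\rfloor)$-H\"older seminorms of those of order $\lfloor\beta\rfloor$ sum to at most $K$.

Constants $C,c$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(\beta,d,D,K)$ unless stated otherwise. They depend only on $D$ in statements that do not involve smoothness. Throughout, $n$ exceeds such a constant.

\section{Diffusion Models}\label{sec:diff}

The forward process is ${\rm d}\bX_t=-\bX_t\dd t+\sqrt2\dd\mathbf B_t$. Given $\bX_0=\bx$, the law of $\bX_t$ is $\Pi^\bx_t=\mathcal N(\mu_t\bx,\sigma_t^2\mathbb I_D)$, where $\mu_t=e^{-t}$ and $\sigma_t^2=1-\mu_t^2$. If $\bX_0$ has a law $Q$ on $\Omega$, we denote the law, Lebesgue density and score of $\bX_t$ by $Q_t$, $q_t$ and $\bs_Q(\bx,t)=\nabla\log q_t(\bx)$. For $Q=P_0$ we write $P_t$ and $\bff_0=\bs_{P_0}$. We fix
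\[
\uT=n^{-10},\qquad \oT=\log n .
\]
For $\bff:\R^D\times\R\to\R^D$, define
\[
\tn{\bff}_\bx^2=\int_\uT^\oT\E\|\bff(\mu_t\bx+\sigma_t\bZ,t)\|^2\dd t,\qquad
\tn{\bff}_Q^2=\int\tn{\bff}_\bx^2\,Q({\rm d}\bx).
\]
The \emph{score error} of $\bff$ is $\tn{\bff-\bff_0}_{P_0}^2$. The denoising score matching loss is
\[
\ell_\bff(\bx)=\int_\uT^\oT\E\Big\|\bff(\mu_t\bx+\sigma_t\bZ,t)+\frac{\bZ}{\sigma_t}\Big\|^2\dd t=\tn{\bff-\bs_{\delta_\bx}}_\bx^2 .
\]
Let $\bbQ_{G,\bff}$ be the path law of
\[
{\rm d}\bY_u=\{\bY_u+2\bff(\bY_u,\oT-u)\}\dd u+\sqrt2\dd\mathbf B_u,\qquad \bY_0\sim G,\quad 0\le u\le\oT-\uT .
\]
The sampler starts from $G=\Gamma$, and $\widehat P_\bff$ denotes the law of its endpoint.

We use three standard facts. First, $\bbQ_{Q_\oT,\bs_Q}$ is the law of the time reversal of the forward process started from $Q$ (Haussmann and Pardoux, 1986). Second, the Fokker--Planck equation and integration by parts give de Bruijn's identity: for laws $Q,Q'$ on $\Omega$,
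\begin{equation}\label{eq:db}
\tn{\bs_Q-\bs_{Q'}}_Q^2=\KL(Q_\uT,Q'_\uT)-\KL(Q_\oT,Q'_\oT)\le\KL(Q,Q').
\end{equation}
Third, let $\bff,\bff'$ be continuous, and Lipschitz in $\bx$ uniformly over $t\in[\uT,\oT]$. Let $G,G'$ have positive densities and finite second moments. By Girsanov's theorem, the two path laws are equivalent and
\begin{equation}\label{eq:gir}
\KL(\bbQ_{G,\bff},\bbQ_{G',\bff'})=\KL(G,G')+\E_{\bbQ_{G,\bff}}\int_0^{\oT-\uT}\|(\bff-\bff')(\bY_u,\oT-u)\|^2\dd u .
\end{equation}
The Lipschitz condition holds for ReLU networks, and for $\bs_Q$ because $Q$ has compact support.

\section{Sparse Weight-Sharing Neural Networks}\label{sec:net}

\subsection{The Network Class}

We use the class of Kwon et al.\ (2026). Let $\rho$ be the coordinatewise ReLU and let $\bd=(d_1,\dots,d_{L+1})$ be the widths, with $d_1=D+1$ and $d_{L+1}=D$. For $i<L$, layer $i$ is
\[
\bz\mapsto\rho\Big(\sum_{j=1}^{m_i}R_i^{(j)}\big(W_i\widetilde R_i^{(j)}\bz+\mathbf b_i\big)\Big),
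\]
and layer $L$ is $\bz\mapsto W_L\bz+\mathbf b_L$. The permutation matrices $R_i^{(j)},\widetilde R_i^{(j)}$ form a fixed collection $\cP_\bfm$, where $\bfm=(m_i)$. The class $\cF_{\rm WSNN}(L,\bd,s,M,\cP_\bfm)$ contains all such networks whose $W_i,\mathbf b_i$ have at most $s$ nonzero entries in total, each of modulus at most $M$. We call the architecture \emph{polynomial} if
\[
L\le C,\qquad \|\bd\|_\infty\vee\|\bfm\|_\infty\vee M\le n^C .
\]
As in that paper, we intersect the class with
\[
\cF_\infty=\big\{\bff:\|\bff(\bx,t)\|_\infty\le C_0\sqrt{\log n}/\sigma_t\ \text{ for all }\bx\in\R^D,\ t>0\big\},
\]
where $C_0=C_0(D)$ is a sufficiently large constant.

\subsection{Level-Wise Models}

Our networks will compute the scores of the following distributions. Partition $\Omega$ into $(2n)^D$ cubes of side $1/n$, called \emph{cells}. Let $a_k=2^k/n$, and let $N$ be the largest integer with $a_N\le\log n$. For $k\in[N]$, put
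\[
c_k(v)=(v\vee a_{k-1})\wedge a_k .
\]
Given real functions $\bh=(h_1,\dots,h_N)$ that are constant on cells, define
\begin{equation}\label{eq:model}
r_\bh(\bx)=e^{1-V_\bh}\,a_0\prod_{k=1}^N\frac{c_k(h_k(\bx))}{a_{k-1}},\qquad
V_\bh=a_0+\sum_{k=1}^N\int\{c_k(h_k)-a_{k-1}\}\dd U .
\end{equation}
The function $h_k$ describes the part of the density between the levels $a_{k-1}$ and $a_k$. No compatibility between the $h_k$ is required, and $\log r_\bh$ is a sum of terms that each involve a single $h_k$. Lemma~\ref{lem:levels} shows that $\int r_\bh\dd U\le1$. We place the missing mass at the origin and obtain the probability measure
\[
Q_\bh=r_\bh U+\Big(1-\int r_\bh\dd U\Big)\delta_{\mathbf 0}.
\]

\section{Factorizable Densities}\label{sec:fact}

Each $h_k$ will be a product of piecewise polynomials described by integers, following the multiscale coding of Kolmogorov and Tikhomirov (1959).

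For nonempty $I\subseteq[D]$ and $j\ge0$, let $\mathcal B_{I,j}$ be the dyadic partition of $[-1,1]^I$ into $2^{j|I|}$ cubes. For $B\in\mathcal B_{I,j}$ with center $\mathbf b$, and a multi-index $\bm\alpha$, put
\[
\psi_{B,\bm\alpha}(\bx)=1\{\bx_I\in B\}\prod_{i\in I}\{2^j(x_i-b_i)\}^{\alpha_i}.
\]
A \emph{factor code} for $I$ lists nonnegative integers $J,v,u_0,\dots,u_J$, followed by integers $z_{B,\bm\alpha}$. It represents the function
\begin{equation}\label{eq:code}
\sum_{j=0}^J2^{-u_j}\sum_{B\in\mathcal B_{I,j}}\ \sum_{\bm\alpha\in\{0,\dots,v\}^I}z_{B,\bm\alpha}\,\psi_{B,\bm\alpha}.
\end{equation}
A \emph{code} $\omega$ lists one factor code for every nonempty $I\subseteq[D]$. We let $h_\omega(\bx)$ be the product of the functions \eqref{eq:code}, evaluated at the center of the cell containing $\bx$.

The length $\kappa(\omega)$ is the sum of $1+|z|$ over all integers $z$ in the list. No code is a proper initial segment of another, and $\sum_{z\in\mathbb Z}e^{-1-|z|}<1$. Hence
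\begin{equation}\label{eq:kraft}
\sum_\omega e^{-\kappa(\omega)}\le1 .
\end{equation}
Let $\Theta=\{\omega:\kappa(\omega)\le n\}$, a finite set. For $\bo=(\omega_1,\dots,\omega_N)\in\Theta^N$, write $Q_\bo$ and $r_\bo$ for the model with $h_k=h_{\omega_k}$. These definitions involve only $n$ and $D$.

\section{Main Results}\label{sec:main}

\subsection{Assumptions}

We need a single structural assumption.
\begin{itemize}
\item[(\textbf S)] The density $p_0$ is supported on $\Omega$ and satisfies \eqref{eq:fact}, with $1\le|I|\le d$ and $g_I\in\cH^{\beta,K}$ for every $I\in\cI$.
\end{itemize}
For $0\le\tau\le2^{-D}$, let $\cG_\tau$ be the class of densities that satisfy (\textbf S) and $p_0\ge\tau$ on $\Omega$. The case $\tau=0$ allows arbitrary zeros. Put $\gamma=\beta/d$ and
\[
\epsilon_n=n^{-\frac{\beta}{2\beta+d}},\qquad \tau_n=n^{-\frac{\beta}{\beta+d}},\qquad
\zeta_n(\tau)=(\tau\vee\tau_n)^{-\frac d{2\beta+d}}\,\epsilon_n^2 .
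\]
Then $\zeta_n(\tau)=\tau_n$ for $\tau\le\tau_n$, and $\zeta_n(\tau)$ is of order $\epsilon_n^2$ for fixed $\tau>0$. We often use $n^{-(\gamma\wedge1)}\le\tau_n\le\epsilon_n$.

\subsection{Convergence Rate}

Theorem~\ref{thm:approx}(i) below provides weight-sharing networks $\bff_\bo$, $\bo\in\Theta^N$, whose construction depends only on $(n,D)$. Define
\begin{equation}\label{eq:est}
\widehat\bo\in\operatorname*{argmin}_{\bo\in\Theta^N}\Big\{\frac1n\sum_{i=1}^n\ell_{\bff_\bo}(\bX^i)+\frac{32}n\sum_{k=1}^N\kappa(\omega_k)\Big\},\qquad \widehat\bff=\bff_{\widehat\bo}.
\end{equation}

\begin{theorem}\label{thm:main}
For all $\beta,K>0$ and $d\in[D]$, there is $C=C(\beta,d,D,K)$ such that, for all $n\ge C$, $\tau\in[0,2^{-D}]$ and $p_0\in\cG_\tau$, the estimator \eqref{eq:est} satisfies
\[
\E\,\TV\big(P_0,\widehat P_{\widehat\bff}\big)\le C\,n^{-\frac\beta{2\beta+d}},\qquad
\E\,\tn{\widehat\bff-\bff_0}_{P_0}^2\le C\,\zeta_n(\tau).
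\]
\end{theorem}

The proof runs as follows. Up to a constant and a negligible error, $\ell_{\bff_\bo}$ equals $-\log r_\bo$ at the data, so \eqref{eq:est} separates into $N$ problems. At level $a_k$, a code of length about $m$ gives excess risk of order $m^{-2\gamma}/a_k+m/n$, and the penalty finds the best $m$ for that level. The contribution of the level to the total variation is essentially the square root of $a_k$ times its excess risk, that is, $(a_k/n)^{\gamma/(2\gamma+1)}$. These contributions form a geometric series, so no logarithm appears.

\begin{remark}
If $\beta,d,K$ are known, the total variation bound also holds for ERM without a penalty. Restrict $\omega_k$ to codes of length at most $\kappa_k$, where $\kappa_k$ is the bound on the length of the comparison code in the proof for $\tau=0$. There are at most $e^{\kappa_k}$ such codes by \eqref{eq:kraft}. The proof then applies with the constant $\kappa_k$ in place of $\kappa(\omega_k)$.
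\end{remark}

In \eqref{eq:est}, only the first layer is trained. In the next theorem all weights are trained.

\begin{theorem}\label{thm:erm}
In each of the following two cases there is a class $\cF=\cF_{\rm WSNN}(L,\bd,s,M,\cP_\bfm)\cap\cF_\infty$ for which the stated bound holds. It has a polynomial architecture and $s\le Cn^{d/(2\beta+d)}/\log n$, and it does not depend on $\cI$ or $p_0$. The estimator $\widehat\bff$ is any measurable minimizer, to within $1/n$, of the average of $\ell_\bff$ over the training sample among $\bff\in\cF$.
\begin{itemize}
\item[(a)] Let $p_0\in\cG_\tau$ with $\tau>0$, and train on $\bX^1,\dots,\bX^n$. Then $\E\,\TV(P_0,\widehat P_{\widehat\bff})\le C\epsilon_n$, where constants may also depend on $\tau$.
\item[(b)] Let $p_0\in\cG_0$. Before training, replace each observation independently with probability $1/2$ by a draw from $U$. Put
\[
b_n=D\log2-\tfrac D2\log(2\pi e\sigma_\uT^2),\qquad \widehat r(\bx)=\exp\{b_n-\ell_{\widehat\bff}(\bx)\}.
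\]
Accept a draw $\by$ from $\widehat P_{\widehat\bff}$ with probability $1\{\by\in\Omega\}\big(1-1/(2\widehat r(\by))\big)_+$. Let $\widehat P$ be the law of an accepted draw, defined arbitrarily if acceptance has probability zero. Then $\E\,\TV(P_0,\widehat P)\le C\epsilon_n$.
\end{itemize}
\end{theorem}

Mixing with the uniform distribution, as in (b), is a device of Yang and Barron (1999). The rates in both theorems are optimal.

\begin{theorem}\label{thm:lower}
There is $K_0=K_0(\beta,D)$ such that, for $K\ge K_0$, $\tau\in[0,2^{-D-2}]$ and $n\ge C$,
\[
\inf_{\widehat P}\sup_{p_0\in\cG_\tau}\E\,\TV(P_0,\widehat P)\ge c\,\epsilon_n,\qquad
\inf_{\widehat\bff}\sup_{p_0\in\cG_\tau}\E\,\tn{\widehat\bff-\bff_0}^2_{P_0}\ge c\,\zeta_n(\tau),
\]
where the infima range over all estimators.
\end{theorem}

\begin{remark}
The proofs of the upper bounds use (\textbf S) only through $g_I\in\cH^{\gamma|I|,C}$. They therefore cover factors with different smoothness levels $\beta_I$. In that case $\gamma=\min_I\beta_I/|I|$ and $\epsilon_n=n^{-\gamma/(2\gamma+1)}$, and the estimator \eqref{eq:est} is unchanged.
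\end{remark}

\subsection{Approximation Theory}

\begin{theorem}\label{thm:approx}
(i) There is a polynomial architecture, depending only on $(n,D)$, with networks $\bff_\bo\in\cF_\infty$, $\bo\in\Theta^N$, such that
\begin{equation}\label{eq:netapprox}
\sup_{\bx\in\Omega}\tn{\bff_\bo-\bs_{Q_\bo}}_\bx\le n^{-2}.
\end{equation}
These networks differ only in their first-layer biases, and $\bff_\bo$ has at most $C+2\sum_k\kappa(\omega_k)$ nonzero parameters.

(ii) Let $\lambda\in\{0,1/2\}$, and assume $\tau>0$ if $\lambda=0$. There is a class $\cF$ of the form and size stated in Theorem~\ref{thm:erm} such that, for every $p_0\in\cG_\tau$ and $P=(1-\lambda)P_0+\lambda U$,
\[
\inf_{\bff\in\cF}\tn{\bff-\bs_P}_P^2\le C\epsilon_n^2 .
\]
If $\lambda=0$, constants may also depend on $\tau$.
\end{theorem}

Weight sharing lets a fixed computation of polynomial size and constant depth be carried out with $O(1)$ nonzero parameters. At constant depth, each parameter adds only $O(\log n)$ to the metric entropy. In (ii), each parameter also stores about $\log n$ code entries. The two logarithms cancel, so the class has entropy $O(n\epsilon_n^2)$.

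\section{Sub-Optimality of Bounds Based on the Score Error}\label{sec:sub}

The standard analysis bounds the total variation error by the square root of the score error. By Theorem~\ref{thm:lower}, on $\cG_0$ the root mean score error is at least of order $n^{-\beta/(2\beta+2d)}$ for every estimator. This is polynomially larger than $\epsilon_n$. So the score rate of Kwon et al.\ (2026) needs the density lower bound, whereas their total variation rate does not.

A simple example shows why the structure of the class matters. Consider the following densities with respect to $U$:
\[
p=2\cdot1\{x_1>0\},\qquad q=(1-\epsilon)p+\epsilon(2-p),\qquad q'=p\,\{1+\sqrt\epsilon\,{\rm sign}(x_1-\tfrac12)\}.
\]
Then $\|q-p\|_\infty=2\epsilon$ and $\TV(p,q')=\sqrt\epsilon/2$, yet $\KL(p,q')=\frac12\KL(p,q)$. A likelihood criterion thus prefers an error of order $\sqrt\epsilon$ where $p$ is large to an error of order $\epsilon$ where $p$ vanishes. In the level-wise model the two regions are fitted by separate parameters, so this exchange is never forced.

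\section{Discussion}\label{sec:disc}

Denoising score matching attains the exact minimax rates for factorizable densities, adaptively and under smoothness of the factors alone. Several limitations remain.

We do not know whether ERM over a full network class is optimal on $\cG_0$ when the sample and the sampler are both left unchanged. Theorem~\ref{thm:main} fixes the later layers, and Theorem~\ref{thm:erm}(b) adds two steps. We treat the standard Ornstein--Uhlenbeck process with unit loss weight. A time change covers a drift coefficient $\alpha_t$ with loss weight $\alpha_t$, but not a nonconstant $\alpha_t$ with unit weight, which Kwon et al.\ (2026) allow. Our networks have constant depth, but their widths are polynomials in $n$ of higher degree than in that paper. Finally, as in the earlier results, $D$ is fixed and the cost of optimization is not addressed.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
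A.~Barron and T.~Cover (1991). Minimum complexity density estimation. \emph{IEEE Trans.\ Inform.\ Theory} 37.

P.~Bartlett, V.~Maiorov and R.~Meir (1998). Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10.

L.~Birg\'e (1986). On estimating a density using Hellinger distance and some other strange facts. \emph{Probab.\ Theory Related Fields} 71.

T.~Bos and J.~Schmidt-Hieber (2024). A supervised deep learning method for nonparametric density estimation. \emph{Electron.\ J.\ Stat.} 18.

S.~Chewi, A.~Kalavasis, A.~Mehrotra and O.~Montasser (2025). DDPM score matching and distribution learning. arXiv:2504.05161.

Z.~Dou, S.~Kotekal, Z.~Xu and H.~Zhou (2024). From optimal score matching to optimal sampling. arXiv:2409.07032.

J.~Fan, Y.~Gu and X.~Li (2025). Optimal estimation of a factorizable density using diffusion models with ReLU neural networks. arXiv:2510.03994.

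Y.~Gao and Y.~Jiao (2026). Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145.

U.~Haussmann and E.~Pardoux (1986). Time reversal of diffusions. \emph{Ann.\ Probab.} 14.

C.-W.~Huang, J.~H.~Lim and A.~Courville (2021). A variational perspective on diffusion-based generative models and score matching. \emph{NeurIPS}.

W.~Jiang and C.-H.~Zhang (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann.\ Statist.} 37.

A.~Kolmogorov and V.~Tikhomirov (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat.\ Nauk} 14.

H.~K.~Kwon, D.~Kim, I.~Ohn and M.~Chae (2026). Nonparametric estimation of a factorizable density using diffusion models. \emph{J.\ Mach.\ Learn.\ Res.} 27. arXiv:2501.01783.

B.~Miyatake (2026). Approximation families and the statistical efficiency of denoising score matching. arXiv:2610.36205.

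K.~Oko, S.~Akiyama and T.~Suzuki (2023). Diffusion models are minimax optimal distribution estimators. \emph{ICML}.

Y.~Song, C.~Durkan, I.~Murray and S.~Ermon (2021a). Maximum likelihood training of score-based diffusion models. \emph{NeurIPS}.

Y.~Song, J.~Sohl-Dickstein, D.~Kingma, A.~Kumar, S.~Ermon and B.~Poole (2021b). Score-based generative modeling through stochastic differential equations. \emph{ICLR}.

M.~Schervish (1989). A general method for comparing probability assessors. \emph{Ann.\ Statist.} 17.

A.~Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

R.~Vandermeulen, W.~M.~Tai and B.~Aragam (2024). Dimension-independent rates for structured neural density estimation. arXiv:2411.15095.

P.~Vincent (2011). A connection between score matching and denoising autoencoders. \emph{Neural Comput.} 23.

Y.~Yang and A.~Barron (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann.\ Statist.} 27.

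Y.~Yatracos (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann.\ Statist.} 13.

K.~Zhang, C.~Yin, F.~Liang and J.~Liu (2024). Minimax optimality of score-based diffusion models: beyond the density lower bound assumptions. \emph{ICML}.
\par\endgroup

\appendix

\section{Auxiliary Lemmas}

\subsection{Bounds for Diffused Densities}

We use $n^{-5}\le\sigma_\uT\le\sqrt2\,n^{-5}$, $\mu_\oT=1/n$ and $\int_\uT^\oT\sigma_t^{-2}\dd t\lesssim\log n$. Under (\textbf S), $p_0$ is bounded and $(\gamma\wedge1)$-H\"older on $\Omega$, with constants $O(1)$.

\begin{lemma}[The two endpoints]\label{lem:ends}
For laws $Q,Q'$ on $\Omega$, we have $\KL(Q_\oT,Q'_\oT)+\KL(Q_\oT,\Gamma)\lesssim n^{-2}$. If $Q$ has a density that is bounded and $(\gamma\wedge1)$-H\"older on $\Omega$ with constants $O(1)$, then $\TV(Q,Q_\uT)\lesssim n^{-5(\gamma\wedge1)}=o(\tau_n)$.
\end{lemma}

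\begin{proof}
By joint convexity, the first claim reduces to point masses. For these it follows from the formula for the divergence between Gaussians.

For the second claim, let $\bX_0\sim Q$, fix $\bz$, and put $v=\sigma_\uT(1+\|\bz\|)$. Suppose $v\le1$. The cubes $\Omega$ and $\mu_\uT\Omega+\sigma_\uT\bz$ differ by a set of volume $O(v)$. On their intersection, the densities of $\bX_0$ and $\mu_\uT\bX_0+\sigma_\uT\bz$ differ by $O(v^{\gamma\wedge1})$. The total variation distance is therefore $O(v^{\gamma\wedge1})$, and this bound is trivial when $v>1$. Now average over $\bz\sim\Gamma$.
\end{proof}

Let $\Omega^\circ$ be the set of points of $\Omega$ all of whose coordinates are at distance at least $n^{-4}$ from $n^{-1}\mathbb Z$. Then $U(\Omega\setminus\Omega^\circ)\le2Dn^{-3}$. Recall $b_n$ from Theorem~\ref{thm:erm}.

\begin{lemma}[Score matching loss and likelihood]\label{lem:lik}
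Let $Q=rU+w\delta_{\mathbf 0}$ be a probability measure with $n^{-2}\le r\le n$, and let $\bx\in\Omega$.
\begin{itemize}
\item[(a)] For $t\ge\uT$ and $\by=\mu_t\bx+\sigma_t\bz$,
\[
cn^{-2}e^{-\|\bz\|^2}\le q_t(\by)\le\sigma_t^{-D},\qquad \sigma_t^2\|\bs_Q(\by,t)\|^2\le C\log n+2\|\bz\|^2 .
\]
\item[(b)] $\ell_{\bs_Q}(\bx)=\KL(\Pi^\bx_\uT,Q_\uT)+O(n^{-2})=O(\log n)$.
\item[(c)] If $\bx\in\Omega^\circ$ and $|\log r-\log r(\bx)|\le\eta$ on the cell of $\bx$, then
\[
\KL(\Pi^\bx_\uT,Q_\uT)=b_n-\log r(\bx)+O(n^{-2}+\eta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $q_t(\by)=\int\phi_{\sigma_t}(\by-\mu_t\bx')\,Q({\rm d}\bx')\le\sigma_t^{-D}$. The set $\{\bx'\in\Omega:\|\bx'-\bx\|_\infty\le\sigma_t\}$ has volume at least $\sigma_t^D$, and on it $\|\by-\mu_t\bx'\|^2/(2\sigma_t^2)\le D+\|\bz\|^2$. This gives the lower bound. Next, $-\sigma_t\bs_Q(\by,t)$ is the posterior mean of $(\by-\mu_t\bx')/\sigma_t$. As in Jiang and Zhang (2009), Jensen's inequality gives
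\[
\exp\{\sigma_t^2\|\bs_Q(\by,t)\|^2/2\}\le(2\pi\sigma_t^2)^{-D/2}/q_t(\by),
\]
and the score bound follows.

(b) The first equality is \eqref{eq:db} for the pair $(\delta_\bx,Q)$, combined with Lemma~\ref{lem:ends}. Write $\mu=\mu_\uT$ and $\sigma=\sigma_\uT$. The second equality follows from (a) and
\begin{equation}\label{eq:klx}
\KL(\Pi^\bx_\uT,Q_\uT)=-\tfrac D2\log(2\pi e\sigma^2)-\E\log q_\uT(\mu\bx+\sigma\bZ).
\end{equation}

(c) Let $\|\bz\|\le n/8$ and $\by=\mu\bx+\sigma\bz$. Every $\bx'$ outside the open cell of $\bx$, including the origin, satisfies $\|\by-\mu\bx'\|/\sigma\ge\mu n^{-4}/\sigma-n/8\ge n/2$. Such points contribute at most $\sigma^{-D}e^{-n^2/8}$ to $q_\uT(\by)$. The integral of $\phi_\sigma(\by-\mu\bx')$ over the cell is $\mu^{-D}\{1-O(\Pr(\|\bZ\|\ge n/2))\}=1+O(n^{-2})$. Since $r\ge n^{-2}$, we obtain
\[
\log q_\uT(\by)=\log\{2^{-D}r(\bx)\}+O(n^{-2}+\eta).
\]
For $\|\bz\|>n/8$, part (a) bounds the difference of the two logarithms by $C(\log n+\|\bz\|^2)$. These $\bz$ contribute $O(n^{-2})$ to the expectation in \eqref{eq:klx}.
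\end{proof}

\subsection{Decomposition over Levels}

For $v\ge0$ and $w\in\R$, put $\xi_k=\log\{c_k(v)/c_k(w)\}$, $\Delta_k=c_k(w)-c_k(v)$ and
\[
\Lambda_k(v,w)=v\xi_k+\Delta_k=\int_{c_k(v)}^{c_k(w)}\frac{u-v}u\dd u .
\]
This is the part of the Kullback--Leibler integrand that belongs to level $k$. Integrals of this kind over thresholds also represent proper scoring rules (Schervish, 1989).

\begin{lemma}[One level]\label{lem:one}
We have
\[
\frac{\Delta_k^2}{2a_k}\le\Lambda_k(v,w)\le\frac{(w-v)^2}{a_k},\qquad v\xi_k^2\le16\Lambda_k(v,w).
\]
If $w\ge a_k$, then $\Lambda_k(v,w)\le a_k1\{v<a_k\}$.
\end{lemma}

\begin{proof}
We may assume $\Delta_k\ne0$. Then $v,c_k(v),c_k(w),w$ are in monotone order, so $\Lambda_k$ is the integral of $|u-v|/u$ over the interval between $c_k(v)$ and $c_k(w)$. This interval lies between $v$ and $w$. On it, $a_k/2\le u\le a_k$ and $|u-v|\ge|u-c_k(v)|$. The two bounds on $\Lambda_k$ follow.

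If $v\le2a_k$, then $|\xi_k|\le2|\Delta_k|/a_k$ gives $v\xi_k^2\le8\Delta_k^2/a_k\le16\Lambda_k$. If $v>2a_k$, then $0\le\xi_k\le\log2$ and $|u-v|\ge v/2$, so $\Lambda_k\ge v\xi_k/2\ge v\xi_k^2/2$. Finally, if $w\ge a_k$ and $\Delta_k\ne0$, then $v<a_k$ and the integrand is at most one.
\end{proof}

Given a law $P=pU$ and a function $h$, define $\cE_k(h)=\int\Lambda_k(p,h)\dd U$.

\begin{lemma}[All levels]\label{lem:levels}
For every $\bh$, we have $n^{-2}\le r_\bh\le n$ and $\int r_\bh\dd U\le1$. If $p\le a_N$, then
\[
\KL(P,Q_\bh)\le\sum_{k}\cE_k(h_k)+\frac1n,\qquad
\TV(P,Q_\bh)\le\sum_k\Big\{\cE_k(h_k)+\sqrt{2a_k\cE_k(h_k)}\Big\}+\frac1n .
\]
\end{lemma}

\begin{proof}
Let $\pi_k=a_0\prod_{j\le k}c_j(h_j)/a_{j-1}$. Each ratio lies in $[1,2]$, so $a_0\le\pi_k\le a_k$ and
\[
\pi_k-\pi_{k-1}=\frac{\pi_{k-1}}{a_{k-1}}\{c_k(h_k)-a_{k-1}\}\le c_k(h_k)-a_{k-1}.
\]
Thus $\int\pi_N\dd U\le V_\bh$, and $\int r_\bh\dd U\le V_\bh e^{1-V_\bh}\le1$. The pointwise bounds follow from $0\le V_\bh\le a_N\le\log n$.

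Put $\bar p=p\vee a_0$. As $p\le a_N$,
\[
\bar p=a_0\prod_kc_k(p)/a_{k-1}=a_0+\sum_k\{c_k(p)-a_{k-1}\}.
\]
With $\xi_k$ and $\Delta_k$ evaluated at $(v,w)=(p,h_k)$, this gives
\begin{equation}\label{eq:split}
\log\frac{\bar p}{r_\bh}=\sum_k\Big(\xi_k+\int\Delta_k\dd U\Big)+\Big(\int\bar p\dd U-1\Big).
\end{equation}
The last bracket lies in $[0,1/n]$. Integrating against $P$ proves the first bound.

For the second, note that $\TV(P,Q_\bh)=\int(p-r_\bh)_+\dd U\le\int p\,(\log(\bar p/r_\bh))_+\dd U$. Also $p\xi_k=\Lambda_k-\Delta_k$, so $p(\xi_k)_+\le\Lambda_k+(-\Delta_k)_+$. By \eqref{eq:split},
\[
\TV(P,Q_\bh)\le\sum_k\Big\{\cE_k(h_k)+\int|\Delta_k|\dd U\Big\}+\frac1n .
\]
Lemma~\ref{lem:one} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Circuits and Weight-Sharing Networks}

A \emph{circuit} is a computation with $O(1)$ stages and $n^{O(1)}$ inputs and gates, whose inputs are bounded by $n^{O(1)}$. Each gate applies a function $\chi:\R\to\R$ to an affine combination of the inputs and of gates from earlier stages. The coefficients, $|\chi(0)|$ and the Lipschitz constant of $\chi$ are bounded by $n^{O(1)}$. All gate values are then bounded by $n^{O(1)}$, so each $\chi$ needs to be specified only on an interval of that size. In particular, circuits can multiply, since $4ab=(a+b)^2-(a-b)^2$.

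\begin{lemma}[Realization of circuits]\label{lem:circ}
Let a circuit compute $\mathbf F(\bx,t,\bm\theta)\in\R^D$ for $(\bx,t)\in[-n,n]^D\times[\uT,\oT]$. There is a polynomial architecture with networks $\bff_{\bm\theta}$ such that
\[
\|\bff_{\bm\theta}(\bx,t)-\mathbf F(\bar\bx,\bar t,\bm\theta)\|_\infty\le n^{-3}\qquad\text{for all }(\bx,t)\in\R^{D+1},
\]
where $(\bar\bx,\bar t)$ is the projection onto $[-n,n]^D\times[\uT,\oT]$. The vector $\bm\theta$ enters only the first-layer biases, and $\bff_{\bm\theta}$ has at most $2\|\bm\theta\|_0+O(1)$ nonzero parameters.
\end{lemma}

\begin{proof}
We first build an ordinary ReLU network. Its first layer has the units $\rho(x_i\pm n)$, $\rho(t-\uT)$, $\rho(t-\oT)$ and $\rho(\pm\theta_j)$, together with two units equal to $1$ and $0$. These two units are kept in every hidden layer, so later biases are unnecessary. The second layer has weights in $\{0,\pm1\}$. It forms $\bar x_i+n$ and $\bar t-\uT$ as differences of first-layer units, and copies the units $\rho(\pm\theta_j)$. Its outputs are bounded by $n^{O(1)}$ for all $(\bx,t)$.

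Replace each $\chi$ by its piecewise linear interpolant of mesh $n^{-A}$ on an interval of polynomial length. This takes one ReLU layer of polynomial width per stage. Earlier values are carried forward by $v=\rho(v)-\rho(-v)$. Errors grow by a factor $n^{O(1)}$ per stage, with an exponent independent of $A$. So the total error is at most $n^{-4}$ for a large constant $A$. Let the last hidden layer hold the positive and negative parts of the outputs, so that the output layer has $2D$ nonzero weights.

Now round the matrices of the hidden layers after the second to multiples of $\eta=n^{-A'}$. For a large integer constant $A'$, this changes the output by at most $n^{-4}$.

It remains to write each hidden layer after the first in shared form. Take $W=\eta\,\mathbf e_1(\mathbf e_1-\mathbf e_2)^\top$ and zero bias. For any $i$ and any $j\ne j'$, there are permutation matrices with $RW\widetilde R=\eta\,\mathbf e_i(\mathbf e_j-\mathbf e_{j'})^\top$. If one of $j,j'$ is the zero unit, this term acts as a single connection of weight $\pm\eta$. A sum of $n^{O(1)}$ such terms reproduces the layer, and $W$ has only two nonzero entries.
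\end{proof}

\section{Proofs for the Approximation Theory}

\begin{lemma}[Short codes]\label{lem:code}
Assume (\textbf S) and let $1\le m\le n^{1/(\gamma+1)}$. There is $\omega\in\Theta$ with $\kappa(\omega)\le Cm$ and $\|h_\omega-p\|_\infty\le Cm^{-\gamma}$. Its entries $J,v,u_j$ depend only on $(\gamma,m,I)$, and all $|z_{B,\bm\alpha}|\le C$.
\end{lemma}

\begin{proof}
Absorb $2^D$ into one factor, and set $g_I=1$ for $I\notin\cI$. Fix $I$ and let $\beta'=\gamma|I|$, so that $g_I\in\cH^{\beta',C}$. Take $v=\lfloor\beta'\rfloor$ and $u_j=\lceil j\beta'\rceil$, and define $J$ by $2^{J|I|}\le m<2^{(J+1)|I|}$. Let $T_j$ be the piecewise Taylor polynomial of $g_I$ of order $v$ at the centers of $\mathcal B_{I,j}$. Then $\|T_j-g_I\|_\infty\lesssim2^{-j\beta'}$.

Set $S_{-1}=0$. Given $S_{j-1}$, expand $T_j-S_{j-1}$ in the functions $\psi_{B,\bm\alpha}$ with $B\in\mathcal B_{I,j}$. Round each coefficient to the nearest multiple $2^{-u_j}z_{B,\bm\alpha}$ of $2^{-u_j}$, and add the rounded expansion to $S_{j-1}$ to get $S_j$. Since $|\psi_{B,\bm\alpha}|\le1$, we have $\|S_j-T_j\|_\infty\lesssim2^{-j\beta'}$ for every $j$. Hence also $\|T_j-S_{j-1}\|_\infty\lesssim2^{-j\beta'}$. Equivalence of norms on polynomials of bounded degree gives $|z_{B,\bm\alpha}|\le C$.

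The factor code of $S_J$ has length $O(2^{J|I|}+J^2)=O(m)$, and $\|S_J-g_I\|_\infty\lesssim m^{-\gamma}$. The product over $I$ is thus within $O(m^{-\gamma})$ of $p$. Evaluation at cell centers adds the oscillation of $p$ on a cell, which is $O(n^{-(\gamma\wedge1)})=O(m^{-\gamma})$. Finally, $Cm\le n$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

\emph{Part (i).} Let $\bm\theta$ collect the coefficients $2^{-u_j}z_{B,\bm\alpha}$ of $\omega_1,\dots,\omega_N$, padded with zeros to a common index set. Codes in $\Theta$ have $2^J\le n$, $v\le n$ and $|z_{B,\bm\alpha}|\le n$. So $\bm\theta$ has $n^{O(1)}$ entries bounded by $n$, and $\|\bm\theta\|_0\le\sum_k\kappa(\omega_k)$.

The value of $h_k$ on a cell is a product of $2^D-1$ fixed linear functions of $\bm\theta$. By \eqref{eq:model}, $\log r_\bh$ on a cell is an affine function of the cell values of $\log c_k(h_k)$ and $c_k(h_k)$. It lies in $[-2\log n,\log n]$. A circuit therefore computes all cell values $r_\bh(B)$, and also the mass $w$ of $Q_\bh$ at the origin.

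Let $\Phi$ be the standard normal distribution function, and let the cell $B$ have $i$th side $[l_i,l_i']$. The density of $(Q_\bh)_t$ is
\[
q_t(\bx)=w\phi_{\sigma_t}(\bx)+\sum_{\text{cells }B}\frac{r_\bh(B)}{(2\mu_t)^D}\prod_{i=1}^D\Big\{\Phi\Big(\frac{x_i-\mu_tl_i}{\sigma_t}\Big)-\Phi\Big(\frac{x_i-\mu_tl_i'}{\sigma_t}\Big)\Big\}.
\]
On $[\uT,\oT]$, the functions $\mu_t$, $\mu_t^{-1}$, $\sigma_t^{-1}$ and their derivatives are bounded by $n^{O(1)}$. So a circuit computes $q_t$ and $\nabla q_t$. It also computes the vector $\mathbf F$ obtained by truncating each coordinate of $\nabla q_t/(q_t\vee n^{-23})$ at $\pm C_0\sqrt{\log n}/(2\sigma_t)$. Let $\bff_\bo$ be the network given by Lemma~\ref{lem:circ}. It belongs to $\cF_\infty$.

Let $\bx\in\Omega$, $\|\bz\|^2\le20\log n$ and $\by=\mu_t\bx+\sigma_t\bz$. Then $\by\in[-n,n]^D$. By Lemma~\ref{lem:lik}(a), $q_t(\by)\ge n^{-23}$, and the truncation is inactive if $C_0$ is large. Thus $\mathbf F=\bs_{Q_\bh}$ at $(\by,t)$. For the other $\bz$ we use $\cF_\infty$ and Lemma~\ref{lem:lik}(a). This gives
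\[
\tn{\bff_\bo-\bs_{Q_\bh}}_\bx^2\lesssim n^{-6}\log n+\log n\cdot\E\big[(\log n+\|\bZ\|^2)1\{\|\bZ\|^2>20\log n\}\big]\lesssim n^{-5}\log^2n,
\]
which proves \eqref{eq:netapprox}.

\medskip\noindent\emph{Part (ii).} Take $\omega$ from Lemma~\ref{lem:code} with $m=n^{1/(2\gamma+1)}$, and put $h_k=h=(1-\lambda)h_\omega+\lambda$ for all $k$. The density $p^\lambda=(1-\lambda)p+\lambda$ of $P$ is at least $\tau'$, where $\tau'=\tau$ if $\lambda=0$ and $\tau'=1/2$ otherwise. Also $\|h-p^\lambda\|_\infty\lesssim\epsilon_n$. For large $n$, we thus have $\cE_k(h)=0$ when $a_k\le\tau'/2$. For the other $k$, Lemma~\ref{lem:one} gives $\cE_k(h)\lesssim\epsilon_n^2/a_k$. By \eqref{eq:db} and Lemma~\ref{lem:levels},
\[
\tn{\bs_{Q_\bh}-\bs_P}_P^2\le\KL(P,Q_\bh)\lesssim\epsilon_n^2/\tau'.
\]

Only $O(m)$ integers $z_{B,\bm\alpha}\in[-C',C']$ depend on $p_0$, where $C'$ is an integer constant. We pack them, in the spirit of bit extraction (Bartlett et al., 1998). Split them into blocks of size $\lceil\log n\rceil$, and regard the numbers $z_{B,\bm\alpha}+C'$ in block $j$ as the digits of an integer $\theta_j$ in base $2C'+1$. Then $\theta_j\le n^{O(1)}$, and $\bm\theta$ has $O(m/\log n)$ entries. Each digit is a function of $\theta_j$ whose linear interpolant is $2C'$-Lipschitz, so one gate recovers it.

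A circuit that does not depend on $p_0$ therefore computes the cell values of $h$ from $\bm\theta$. The construction in (i) gives a network $\bff\in\cF_\infty$ with $O(m/\log n)$ nonzero parameters and $\tn{\bff-\bs_{Q_\bh}}_P\le n^{-2}$. Let $\cF$ be the class with this architecture and sparsity bound. \qed

\section{Proofs for the Convergence Rate}

The following oracle inequality uses neither smoothness nor factorization.

\begin{proposition}[Level-wise oracle inequality]\label{prop:oracle}
Let $P_0=pU$ with $p\le a_N$, and put $R_k=\min_{\omega\in\Theta}\{\cE_k(h_\omega)+\kappa(\omega)/n\}$. The estimator \eqref{eq:est} satisfies
\[
\E\,\KL(P_0,Q_{\widehat\bo})\lesssim\sum_kR_k,\qquad \E\,\TV(P_0,Q_{\widehat\bo})\lesssim\sum_k\big(R_k+\sqrt{a_kR_k}\big).
\]
\end{proposition}

\begin{proof}
For $\omega\in\Theta$, evaluate $\xi_k$ and $\Delta_k$ at $(p,h_\omega)$, and set
\[
\widehat\cE_k(\omega)=\frac1n\sum_{i=1}^n\xi_k(\bX^i)+\int\Delta_k\dd U,\qquad
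{\rm crit}_k(\omega)=\widehat\cE_k(\omega)+\frac{32\kappa(\omega)}n .
\]
Then $\E\,\widehat\cE_k(\omega)=\cE_k(h_\omega)$ and $|{\rm crit}_k|\lesssim\log n$.

\emph{Step 1: the criterion separates.} By \eqref{eq:netapprox}, the square roots of $\ell_{\bff_\bo}(\bx)$ and $\ell_{\bs_{Q_\bo}}(\bx)$ differ by at most $n^{-2}$. Lemma~\ref{lem:lik}(b) and (c) then give, uniformly in $\bo$,
\[
\ell_{\bff_\bo}(\bx)=b_n-\log r_\bo(\bx)+O(1/n),\qquad \bx\in\Omega^\circ.
\]
All observations lie in $\Omega^\circ$ except with probability $O(n^{-2}\log n)$. When they do, \eqref{eq:split} shows that the criterion in \eqref{eq:est} equals $\sum_k{\rm crit}_k(\omega_k)+O(1/n)$ plus a term that does not depend on $\bo$. Compare $\widehat\bo$ with the tuple in which only its $k$th code is replaced by $\omega$. This yields ${\rm crit}_k(\widehat\omega_k)\le{\rm crit}_k(\omega)+O(1/n)$ for every $\omega\in\Theta$. The exceptional event contributes $O(n^{-2}\log^2n)$ to the expectation, and $R_k\ge1/n$. Hence
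\begin{equation}\label{eq:crit}
\E\,{\rm crit}_k(\widehat\omega_k)\le32R_k+O(1/n)\lesssim R_k .
\end{equation}

\emph{Step 2: the risk at one level.} We have $|\xi_k|\le\log2$, and $\E\,\xi_k(\bX^1)^2\le16\cE_k(h_\omega)$ by Lemma~\ref{lem:one}. Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, we get
\[
\E\exp\{-n\widehat\cE_k(\omega)/32\}\le\exp\{-n\cE_k(h_\omega)/64\}.
\]
Together with \eqref{eq:kraft}, this shows that
\[
\E\sum_{\omega\in\Theta}\exp\Big[\frac n{32}\Big\{\frac12\cE_k(h_\omega)-{\rm crit}_k(\omega)\Big\}\Big]\le1 .
\]
Keep only the term $\omega=\widehat\omega_k$ and apply Jensen's inequality. With \eqref{eq:crit}, we obtain $\E\,\cE_k(h_{\widehat\omega_k})\le2\,\E\,{\rm crit}_k(\widehat\omega_k)\lesssim R_k$. Lemma~\ref{lem:levels} and Jensen's inequality complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Under (\textbf S), $p\le A$ for a constant $A\ge1$, and $A\le a_N$ for large $n$. Also $p\ge\tau$. The constant functions $0$ and $1$ have codes of length $O(1)$. We bound $R_k$ in three ranges.
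\begin{enumerate}
\item If $a_k\le\tau\vee\tau_n$, take $h_\omega=1$. By Lemma~\ref{lem:one}, $R_k\lesssim a_k1\{\tau<a_k\le\tau_n\}+1/n$.
\item If $\tau\vee\tau_n<a_k\le2A$, apply Lemma~\ref{lem:code} with $m=(n/a_k)^{1/(2\gamma+1)}$. This $m$ lies in $[1,n^{1/(\gamma+1)}]$ because $a_k>\tau_n$. By Lemma~\ref{lem:one},
\[
R_k\lesssim m^{-2\gamma}/a_k+m/n=2a_k^{-1/(2\gamma+1)}\epsilon_n^2 .
\]
\item If $a_k>2A$, take $h_\omega=0$. Then $c_k(p)=c_k(0)$, so $R_k\lesssim1/n$.
\end{enumerate}
Since $N\lesssim\log n$ and $a_N\le\log n$, summing the geometric series gives
\begin{align*}
\sum_kR_k&\lesssim\zeta_n(\tau)+\frac{\log n}n\lesssim\zeta_n(\tau)\le\epsilon_n,\\
\sum_k\sqrt{a_kR_k}&\lesssim\tau_n+\epsilon_n\sum_{k:\,a_k\le2A}a_k^{\gamma/(2\gamma+1)}+\sqrt{\frac{\log n}n}\lesssim\epsilon_n .
\end{align*}
Write $Q=Q_{\widehat\bo}$. By Proposition~\ref{prop:oracle}, $\E\,\KL(P_0,Q)\lesssim\zeta_n(\tau)$ and $\E\,\TV(P_0,Q)\lesssim\epsilon_n$.

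By \eqref{eq:db} and \eqref{eq:netapprox}, $\tn{\widehat\bff-\bff_0}^2_{P_0}\le2\KL(P_0,Q)+2n^{-4}$. This proves the score bound.

For the sampler, time reversal, \eqref{eq:gir}, \eqref{eq:netapprox} and Lemma~\ref{lem:ends} give
\[
\KL(Q_\uT,\widehat P_{\widehat\bff})\le\KL(Q_\oT,\Gamma)+\tn{\widehat\bff-\bs_Q}_Q^2\lesssim n^{-2}.
\]
The forward process contracts total variation, so Pinsker's inequality yields
\[
\TV(P_0,\widehat P_{\widehat\bff})\le\TV(P_0,P_\uT)+\TV(P_0,Q)+O(1/n).
\]
Take expectations and apply Lemma~\ref{lem:ends} to the first term. \qed

\subsection{Proof of Theorem~\ref{thm:erm}}

Let $\lambda=0$ in (a) and $\lambda=1/2$ in (b). The training points, again denoted by $\bX^i$, are i.i.d.\ from $P=(1-\lambda)P_0+\lambda U=p^\lambda U$. In this proof $P_t$ refers to the forward process started from $P$. Take $\cF$ from Theorem~\ref{thm:approx}(ii).

\emph{Step 1: a finite net.} Kwon et al.\ (2026, Appendix C) prove that, for $0<\eta<1$, the logarithm of the $\eta$-covering number of $\cF_{\rm WSNN}(L,\bd,s,M,\cP_\bfm)$ in the sup-norm on $[-R,R]^{d_1}$ is at most
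\[
(s+1)\log\big[4L^2\|\bd\|_\infty^2\{\|\bfm\|_\infty\|\bd\|_\infty(M\vee1)\}^L(L+R+3)/\eta\big].
\]
With $R=n^{10}$, it follows that $\cF$ has an $n^{-3}$-net $\cF'\subseteq\cF$ with $\log|\cF'|\lesssim s\log n\lesssim n\epsilon_n^2$. Let $\widetilde\bff\in\cF'$ be a point of the net closest to $\widehat\bff$.

Members of $\cF$ are $O(n^5\sqrt{\log n})$ for $t\ge\uT$. Variation of constants therefore gives $\E\|\bY_u\|^2\lesssim n^{12}\log n$ for the sampler. So at each time, $\bY_u$ lies outside $[-R,R]^D$ with probability $O(n^{-8}\log n)$. The same holds for the forward process started in $\Omega$. Use the net inside this cube and the bound from $\cF_\infty$ outside it. By \eqref{eq:gir}, both $\KL(\bbQ_{\Gamma,\widehat\bff},\bbQ_{\Gamma,\widetilde\bff})$ and $\sup_{\bx\in\Omega}\tn{\widehat\bff-\widetilde\bff}^2_\bx$ are then at most $n^{-4}$. Since $\ell_\bff\lesssim\log^2n$ on $\cF$, we obtain
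\begin{equation}\label{eq:net}
\TV(\widehat P_{\widehat\bff},\widehat P_{\widetilde\bff})\le1/n,\qquad \sup_{\Omega}|\ell_{\widehat\bff}-\ell_{\widetilde\bff}|\le1/n .
\end{equation}

\emph{Step 2: a likelihood ratio on path space.} Let $\bbP$ and $\bbP^\bx$ be the laws of the reversed forward process started from $P$ and from $\bx$. Thus $\bbP=\int\bbP^\bx P({\rm d}\bx)$. By \eqref{eq:gir} and \eqref{eq:db},
\begin{equation}\label{eq:nu}
\begin{split}
\nu_\bff(\bx):=\E_{\bbP^\bx}\log\frac{{\rm d}\bbP}{{\rm d}\bbQ_{\Gamma,\bff}}
&=\KL(\bbP^\bx,\bbQ_{\Gamma,\bff})-\KL(\bbP^\bx,\bbP)\\
&=\ell_\bff(\bx)+\KL(\Pi^\bx_\oT,\Gamma)-\KL(\Pi^\bx_\uT,P_\uT).
\end{split}
\end{equation}
So $\nu_\bff-\ell_\bff$ does not depend on $\bff$, and
\[
\int\nu_\bff\dd P=\KL(\bbP,\bbQ_{\Gamma,\bff})=\tn{\bff-\bs_P}_P^2+O(n^{-2}).
\]
Put $H_\bff=1-\int e^{-\nu_\bff/2}\dd P$. Jensen's inequality under $\bbP^\bx$ shows that $\int e^{-\nu_\bff}\dd P\le1$, and that $1-H_\bff$ is at most the Hellinger affinity of $\bbP$ and $\bbQ_{\Gamma,\bff}$. Consequently,
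\begin{equation}\label{eq:hell}
\TV(P_\uT,\widehat P_\bff)^2\le2H_\bff,\qquad \int(1-e^{-\nu_\bff/2})^2\dd P\le2H_\bff .
\end{equation}

For fixed $\bff$, we have $\E\exp\{nH_\bff-\frac12\sum_i\nu_\bff(\bX^i)\}=e^{nH_\bff}(1-H_\bff)^n\le1$. Sum over $\cF'$, keep the term $\widetilde\bff$, and apply Jensen's inequality. By \eqref{eq:net}, $\widetilde\bff$ minimizes the empirical loss over $\cF$ to within $2/n$. Hence
\begin{equation}\label{eq:H}
\E H_{\widetilde\bff}\le\frac1{2n}\E\sum_i\nu_{\widetilde\bff}(\bX^i)+\frac{\log|\cF'|}n
\le\frac12\inf_{\bff\in\cF}\int\nu_\bff\dd P+\frac{1+\log|\cF'|}n\lesssim\epsilon_n^2 .
\end{equation}
With \eqref{eq:net}, \eqref{eq:hell} and Lemma~\ref{lem:ends}, this gives $\E\,\TV(P,\widehat P_{\widehat\bff})\lesssim\epsilon_n$. Part (a) follows.

\emph{Step 3: rejection.} Let $\lambda=1/2$. On each cell, $\log p^\lambda$ oscillates by $O(n^{-(\gamma\wedge1)})=O(\epsilon_n)$. By \eqref{eq:net}, \eqref{eq:nu}, Lemma~\ref{lem:ends} and Lemma~\ref{lem:lik}(c),
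\[
\log\widehat r=\log p^\lambda-\nu_{\widetilde\bff}+O(\epsilon_n)\qquad\text{on }\Omega^\circ .
\]
The function $\chi(v)=(1-1/(2v))_+$ takes values in $[0,1]$ and is $1$-Lipschitz in $\log v$. Also $1\wedge|\nu|\le3|1-e^{-\nu/2}|$ for all real $\nu$, and $P(\Omega\setminus\Omega^\circ)\lesssim n^{-3}$. So \eqref{eq:hell} and \eqref{eq:H} give $\E\int|\chi(\widehat r)-\chi(p^\lambda)|\dd P\lesssim\epsilon_n$.

Now $\chi(p^\lambda)P=P_0/2$. The measure $\widehat M=1_\Omega\,\chi(\widehat r)\widehat P_{\widehat\bff}$ therefore satisfies $\E\|\widehat M-P_0/2\|_1\lesssim\epsilon_n$, where $\|\cdot\|_1$ is the total mass of the absolute value of a signed measure. Since $\widehat P$ is the normalization of $\widehat M$, we have $\|\widehat P-P_0\|_1\le4\|\widehat M-P_0/2\|_1$. This inequality also holds if $\widehat M=0$, and it proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

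Fix $a$ with $2^D\tau\vee\tau_n\le a\le1/4$. Let $\varphi\ge0$ be a fixed smooth function of $x_1$ that vanishes for $x_1\le0$ and has $\int\varphi\dd U=1$. Put $p^*=2a+(1-2a)\varphi$. Let $\psi\ne0$ be a fixed smooth function with compact support in $(0,1)^d$, with $\int\psi=0$ and $|\psi|\le1$. Set
\[
l=\big\lceil(n/a)^{1/(2\beta+d)}\big\rceil,\qquad \eta=l^{-\beta}/20\asymp(a/n)^{\gamma/(2\gamma+1)} .
\]
Since $a\ge\tau_n$, we have $\tau_n\lesssim\eta\le a$. Split $[-1,0]^d$ into $l^d$ equal cubes with lower corners $\by_j$. Define $P^\bv=p^\bv U$ by
\[
p^\bv(\bx)=p^*(\bx)+\eta\sum_jv_j\,\psi\big(l(\bx_{[d]}-\by_j)\big),\qquad \bv\in\{-1,1\}^{l^d}.
\]
Then $p^\bv\ge a$ and $1/2\le p^\bv/p^*\le3/2$. The densities $2^{-D}p^\bv$ depend on $d$ coordinates and have $\beta$-H\"older norm at most some $K_0(\beta,D)$. So they belong to $\cG_\tau$.

By the Varshamov--Gilbert bound (Tsybakov, 2009, Lemma 2.9), we can select at least $2^{l^d/8}$ sign vectors with pairwise Hamming distances at least $l^d/8$. For any two of them,
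\[
n\,\KL(P^\bv,P^{\bv'})\le4n\eta^2/a\le l^d/100 .
\]
By Fano's inequality, for large $n$ every test among the selected vectors errs with probability at least $1/2$ under one of them. It remains to bound their separation in each loss.

For distinct selected $\bv,\bv'$, the set $A=\{p^\bv>p^{\bv'}\}$ satisfies
\begin{equation}\label{eq:sep}
P^\bv(A)-P^{\bv'}(A)\gtrsim\eta,\qquad P^\bv(A)\lesssim a .
\end{equation}
With $a=1/4$, the hypotheses are separated by $c\epsilon_n$ in total variation. This proves the first bound.

For the second, take $a=2^D\tau\vee\tau_n$, so that $\eta^2/a\asymp\zeta_n(\tau)$. By Lemma~\ref{lem:ends} and $\eta\gtrsim\tau_n$, the bounds \eqref{eq:sep} also hold at time $\uT$. The Kullback--Leibler divergence dominates the squared Hellinger distance, so
\[
\KL(P^\bv_\uT,P^{\bv'}_\uT)\ge\Big\{\sqrt{P^\bv_\uT(A)}-\sqrt{P^{\bv'}_\uT(A)}\Big\}^2\gtrsim\eta^2/a .
\]
By \eqref{eq:db} and Lemma~\ref{lem:ends}, $\tn{\bs_{P^\bv}-\bs_{P^{\bv'}}}^2_{P^\bv}\ge c\zeta_n(\tau)-Cn^{-2}\gtrsim\zeta_n(\tau)$. Each $\tn{\cdot}^2_{P^\bv}$ is within a factor of two of the fixed squared norm $\tn{\cdot}^2_{p^*U}$. Given any estimator $\widehat\bff$, consider the test that selects the hypothesis whose score is closest to $\widehat\bff$ in this norm. Whenever the test errs, the score error of $\widehat\bff$ is at least $c\zeta_n(\tau)$. The second bound follows. \qed

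\end{document}
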